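\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{float,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{An Elementary Deterministic Algorithm for Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary deterministic algorithm that finds the edge
connectivity of a simple $m$-edge graph in $O(m\log^2 m)$ time. The simplest
earlier proofs of an $m^{1+o(1)}$ bound, by Saranurak [SOSA'21] and by
El-Hayek, Henzinger, and Zheng [2026], call a deterministic expander
decomposition as a black box. We replace it with a greedily filled
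\emph{table of neighbors} and one union--find pass over the edges. The
analysis is by counting. The only outside result we use is Gabow's classical
algorithm, which those proofs also use.
\end{abstract}

\section{Introduction}

The edge connectivity $\lambda$ of an undirected graph $G=(V,E)$ with $n$
vertices and $m$ edges is the least number of edges crossing a cut
$(C,V\setminus C)$ with $\emptyset\ne C\ne V$. A cut attaining this number is
a \emph{minimum cut}. The classical ways to find one use flows \cite{HO94},
maximum adjacency orderings \cite{NI92}, random contractions \cite{KS96}, or
packings of trees \cite{Gab95,Kar00}. Among the deterministic ones, Gabow's
algorithm \cite{Gab95} takes $O(\lambda m\log m)$ time. This is near-linear
for small $\lambda$, but in a simple graph $\lambda$ can be of order
$\sqrt m$.

Kawarabayashi and Thorup \cite{KT19} were the first to reach deterministic
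near-linear time on all simple graphs. Henzinger, Rao, and Wang \cite{HRW17}
lowered their bound to $O(m\log^2 n\,(\log\log n)^2)$. Both algorithms
contract $G$ to a sparse multigraph without destroying any
\emph{non-trivial} minimum cut, meaning one with at least two vertices on
each side, and then run Gabow's algorithm. The difficulty lies in finding the
contraction, for which they use PageRank and local flows, respectively.
Further machinery has since given deterministic almost-linear \cite{Li21} and
near-linear \cite{HLRW24} time for weighted graphs.

Saranurak \cite{Sar21} showed that the contraction can be obtained in
$m^{1+o(1)}$ time by trimming and shaving the parts of an expander
decomposition. Recently, El-Hayek, Henzinger, and Zheng \cite{EHZ26} replaced
trimming and shaving with a single harsher shaving step, which gives the
simplest proof that we know of. These two arguments are short once the
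decomposition is granted. A complete proof, however, must also include a
deterministic almost-linear time expander decomposition, such as the
recursive cut-matching construction of \cite{CGLNPS20}, and this is much
longer than the rest of the argument.

We show that the contraction can be computed directly, with no expanders,
flows, or random walks. This proves the main theorem of \cite{Sar21} with a
better running time.

\begin{thm}\label{thm:main}
The edge connectivity of a simple graph with $m$ edges can be computed
deterministically in $O(m\log^2 m)$ time, and so in $m^{1+o(1)}$ time.
\end{thm}

The idea is as follows. Let $\delta$ be the minimum degree. We give each
vertex a row of $\Theta(\delta)$ cells and write its neighbors in them, lined
up so that the cells fall into only $O(n\log n)$ groups of equal entries,
each group within one column. For an edge $uv$, we compare the rows of $u$
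and $v$. If their groups differ in some column, we unite these two groups.
This can happen only $O(n\log n)$ times. If the rows agree, we put $u$ and
$v$ in the same cluster. A limit on the use of each neighbor ensures that a
minimum cut splits groups in only a small fraction of the columns. Two rows
that agree therefore have about the same number of entries on each side of
the cut, and this is enough to make the clusters safe to contract.

Several ingredients come from earlier work. The overall plan, and the use of
the fact that a vertex has at least half of its neighbors on its own side of
a non-trivial minimum cut, are from \cite{KT19}. The closest algorithm to
ours is the randomized one of Ghaffari, Nowicki, and Thorup \cite{GNT20}.
They let many contractions vote on each edge, and they save time by skipping
edges whose ends are already merged. A column of our table resembles one star
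contraction of Apers et al.\ \cite{AEGLMN22}, and the use of dominating sets
for edge connectivity goes back to Matula \cite{Mat87}. Censor-Hillel,
Ghaffari, and Kuhn \cite{CGK14} joined the pieces of many dominating sets
along short paths in their study of vertex connectivity. The table is filled
by greedy covering \cite{Joh74} and the method of conditional expectations.
Our contribution is to replace the independent random trials of \cite{GNT20}
with $\Theta(\delta)$ deterministic columns, of which every non-trivial
minimum cut can spoil only a few.

The contraction itself takes $O(m\log m)$ time, and the second logarithm
comes from Gabow's algorithm. The total is slightly below the bound of
\cite{HRW17}. Our constants are large, and we have not tried to optimize
them.

\section{Preliminaries}

We assume that the simple graph $G=(V,E)$ is connected and that $n\ge2$,
since a disconnected graph is recognized in linear time and has $\lambda=0$.
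Its minimum degree $\delta$ satisfies $1\le\lambda\le\delta$ and
$n\delta\le2m$. Contractions keep parallel edges and discard loops. We fix
\[
 b=400,\qquad \ell=b^2\delta,\qquad q=\ell+b\delta=(b+1)b\delta .
\]

Our main tool is a table $T$ with one row for each vertex and with $q$
columns. It has $nq=O(m)$ cells. A cell $(v,i)$ is either blank or holds an
\emph{entry} $T[v,i]$, which is a neighbor of $v$.

\begin{lem}\label{lem:table}
In $O(m\log n)$ time we can construct a table $T$ and a partition of its
non-blank cells into $O(n\log n)$ \emph{groups} such that
\begin{itemize}
\item each row $v$ has exactly $\ell$ non-blank cells, and each neighbor of
$v$ occurs in it at most $\lceil\ell/\deg(v)\rceil$ times, and
\item the cells of a group lie in one column and hold the same entry.
\end{itemize}
\end{lem}

\begin{proof}
Start with a blank table, and call a row \emph{full} once it has $\ell$
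non-blank cells. We perform $b^2$ rounds. In each round we take the vertices
$w$ one by one, and write $w$ once into each row of the set $A$ of neighbors
of $w$ whose rows are not full. As $G$ is simple, row $v$ receives $\deg(v)$
distinct entries per round until it is full. It becomes full in round
$\lceil\ell/\deg(v)\rceil\le b^2$, which gives the first property.

We choose where to write $w$ as follows. Each row in $A$ has more than
$b\delta=q/(b+1)$ blank cells, so some column is blank in at least
$|A|/(b+1)$ of these rows. Write $w$ into all blank cells of that column in
the rows of $A$, and make these cells a group. Remove their rows from $A$,
and repeat until $A$ is empty. Since $|A|$ decreases geometrically, this
creates $O(\log n)$ groups per vertex and round.

To find the column, fix a balanced binary tree whose leaves are the columns.
For each row, maintain the number of its blank cells below each tree node.
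Descend from the root, always moving to a child whose columns have the larger
fraction of blank cells in the rows of $A$. This fraction never decreases, so
we end at a suitable column. The descent and the updates take $O(|A|\log q)$
time. By the geometric decrease of $|A|$, vertex $w$ costs
$O(\deg(w)\log n)$ per round.
\end{proof}

The second tool is Gabow's algorithm. As in \cite{KT19,HRW17,Sar21,EHZ26}, we
apply it only after the graph has been made sparse.

\begin{lem}[\cite{Gab95}]\label{lem:gabow}
The edge connectivity $k$ of a connected multigraph with $h\ge2$ edges can be
computed deterministically in $O(kh\log h)$ time.
\end{lem}

Finally, our algorithm will \emph{mark} the cells that it uses. The next
definition limits how often it may use the same neighbor of a vertex.

\begin{defn}
A non-blank cell $(v,i)$ is \emph{live} if fewer than $b$ of the cells of row
$v$ that hold $T[v,i]$ are marked. Otherwise it is \emph{dead}. Blank cells
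are neither live nor dead.
\end{defn}

\section{Algorithm and Analysis}

\begin{algorithm}[H]
\begin{enumerate}
\item\label{step:table} Construct $T$ and its groups by
Lemma~\ref{lem:table}. Initially no cell is marked, and each vertex forms its
own \emph{cluster}.
\item\label{step:scan} Go through the edges $uv$ once, in any order. Skip
$uv$ if $u$ and $v$ are already in the same cluster. Otherwise do one of the
following.
\begin{itemize}
\item \emph{Link.} If there is a column $i$ in which the cells $(u,i)$ and
$(v,i)$ are both live and belong to different groups, choose one such $i$,
unite these two groups, and mark the two cells.
\item \emph{Merge.} If there is no such column, unite the clusters of $u$ and
$v$.
\end{itemize}
\item\label{step:contract} Contract each cluster that has at least five
vertices, and call the resulting multigraph $G'$.
\item\label{step:gabow} Attach a new vertex to one vertex of $G'$ by $\delta$
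parallel edges. \textbf{Return} the edge connectivity of this multigraph,
computed by Lemma~\ref{lem:gabow}.
\end{enumerate}
\caption{\label{alg:main}Edge connectivity of a connected simple graph $G$}
\end{algorithm}

Algorithm~\ref{alg:main} is the whole procedure. Steps~\ref{step:table}
and~\ref{step:scan} take the place of both the expander decomposition and the
trimming and shaving in \cite{Sar21}. We call an edge \emph{linking} or
\emph{merging} according to what Step~\ref{step:scan} does with it. Entries
never change, each group stays within one column, and each cluster is
connected by merging edges. The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $(C,V\setminus C)$ be a non-trivial minimum cut of $G$. Call a column
\emph{spoiled} if, at the end of Step~\ref{step:scan}, one of its groups has
entries on both sides of the cut. Let $x(v)$ be the number of cells in row
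$v$ whose entry lies in $C$. Then
\begin{enumerate}
\item at most $3b\delta$ columns are spoiled,
\item $|x(u)-x(v)|\le9b\delta$ for every merging edge $uv$, and
\item every cluster with at least five vertices lies on one side of the cut.
\end{enumerate}
Consequently, the cut survives in $G'$.
\end{lem}

\begin{proof}
Call a non-blank cell $(v,i)$ \emph{crossing} if $v$ and $T[v,i]$ are on
opposite sides of the cut.

(1): Initially the cells of each group hold the same entry. So if column $i$
is spoiled, then some edge $uv$ was linked in column $i$ with $T[u,i]$ and
$T[v,i]$ on opposite sides. The walk
\[
 T[u,i],\ u,\ v,\ T[v,i]
\]
then uses a cut edge. Hence either $uv$ is a cut edge, or column $i$ contains
a marked crossing cell. The first case accounts for at most $\lambda$
columns, because each edge is linked at most once. For the second case, there
are $2\lambda$ ordered pairs $(v,w)$ that form a cut edge. For each of them,
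at most $b$ cells of row $v$ holding $w$ are marked, because only live cells
get marked. Thus at most $\lambda+2b\lambda\le3b\delta$ columns are spoiled.

(2): We first check that a row $v$ never has more than $2b\delta$ dead cells.
If $\deg(v)\ge\ell$, then each neighbor occurs in the row at most once, and
no cell dies. Suppose that $\deg(v)<\ell$. Each edge at $v$ marks at most one
cell of the row, so at most $\deg(v)/b$ neighbors collect $b$ marks. Each of
them occupies at most $\lceil\ell/\deg(v)\rceil\le2\ell/\deg(v)$ cells. This
gives at most $2\ell/b=2b\delta$ dead cells. Together with the $b\delta$
blank cells, at most $3b\delta$ cells of a row are not live.

Now consider the moment when $uv$ is merged. By (1), all but at most
$9b\delta$ columns $i$ are unspoiled and have both $(u,i)$ and $(v,i)$ live.
In such a column the two cells are in the same group, since $uv$ was not
linked. Their entries are therefore on the same side, and the column
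contributes $0$ to $x(u)-x(v)$. Every other column contributes at most $1$ in
absolute value.

(3): Let $c(v)$ be the number of cut edges at $v$. We have $c(v)\le\deg(v)/2$,
since otherwise moving $v$ across the non-trivial cut would give a smaller
cut. Let $y(v)$ be the number of crossing cells in row $v$, so that
$y(v)=\ell-x(v)$ for $v\in C$ and $y(v)=x(v)$ for $v\notin C$. By
Lemma~\ref{lem:table}, $y(v)\le c(v)\lceil\ell/\deg(v)\rceil$. Using
$c(v)\le\lambda\le\delta$ and $\lceil\ell/\deg(v)\rceil\le b^2$, we get
\begin{equation}\label{eq:y}
 y(v)\le\ell/2+\delta\quad\text{for all }v,
 \qquad\text{and}\qquad
 \sum_{v\in V}y(v)\le2\lambda b^2\le2\ell .
\end{equation}

Suppose that a cluster with at least five vertices meets both sides. It then
contains a merging edge $uv$ with $u\in C$ and $v\notin C$. By \eqref{eq:y},
$x(u)\ge\ell/2-\delta$ and $x(v)\le\ell/2+\delta$. By (2), both $x(u)$ and
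$x(v)$ are therefore within $\delta+9b\delta$ of $\ell/2$. Add three more
merging edges to $uv$ to form a tree on five vertices. By (2) again, each
vertex $w$ of this tree satisfies
\[
 |x(w)-\ell/2|\le\delta+36b\delta<40b\delta=\ell/10 .
\]
So $y(w)>2\ell/5$, whichever side $w$ is on. These five values of $y$ add up
to more than $2\ell$, contradicting \eqref{eq:y}.
\end{proof}

\begin{cor}\label{cor:correct}
Algorithm~\ref{alg:main} returns $\lambda$.
\end{cor}

\begin{proof}
Let $\lambda'$ be the edge connectivity of $G'$, with $\lambda'=\infty$ if
$G'$ is a single vertex. Step~\ref{step:gabow} returns
$\min\{\lambda',\delta\}$. Every cut of $G'$ comes from a cut of $G$ of the
same size, so $\lambda'\ge\lambda$. This settles the case $\lambda=\delta$.
If $\lambda<\delta$, then any minimum cut of $G$ is non-trivial, and
Lemma~\ref{lem:key} gives $\lambda'=\lambda$.
\end{proof}

\begin{lem}\label{lem:size}
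There are $O(n\log n)$ linking edges, and $G'$ has $O(n\log n)$ edges.
\end{lem}

\begin{proof}
We start with $O(n\log n)$ groups, and each link lowers their number by one.
An edge of $G'$ that is not linking was skipped or merged, so it lies inside
a cluster. That cluster was not contracted, so it has at most four vertices.
As $G$ is simple, such clusters contain at most $3n/2$ edges in total.
\end{proof}

\begin{cor}\label{cor:time}
Algorithm~\ref{alg:main} runs in $O(m\log^2 n)$ time.
\end{cor}

\begin{proof}
Step~\ref{step:table} takes $O(m\log n)$ time by Lemma~\ref{lem:table}. In
Step~\ref{step:scan}, each non-blank cell stores the name of its group and
each vertex stores the name of its cluster. We unite two sets by renaming the
members of the smaller one. Each of the $O(m)$ cells and vertices is renamed
$O(\log n)$ times. Each cell $(v,i)$ also receives, when it is written, a
pointer to a counter of the marked occurrences of $T[v,i]$ in row $v$. Thus
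skipping an edge takes $O(1)$ time, and comparing two rows takes
$O(q)=O(\delta)$ time. Rows are compared only for the $O(n\log n)$ linking
edges and the $n-1$ or fewer merging edges. Hence Step~\ref{step:scan} takes
$O(m\log n+n\delta\log n)=O(m\log n)$ time.

Step~\ref{step:contract} takes $O(m)$ time. The multigraph in
Step~\ref{step:gabow} has edge connectivity at most $\delta$, and by
Lemma~\ref{lem:size} it has $O(n\log n)$ edges. So Lemma~\ref{lem:gabow}
takes $O(\delta n\log^2 n)=O(m\log^2 n)$ time.
\end{proof}

Since $n\le m+1$, Corollaries~\ref{cor:correct} and~\ref{cor:time} together
prove Theorem~\ref{thm:main}.

\end{document}
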